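\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof that $O(\sqrt{\Delta})$ deletions\\ equate $k$ maximum degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liu and Zeng recently showed that, in any sufficiently large graph of maximum degree $\Delta$, one can delete $O_k(\sqrt{\Delta})$ vertices so that at least $k$ of the remaining vertices have maximum degree. This settled conjectures of Caro and Yuster and of Caro, Lauri and Zarb. We give a short proof of their theorem, in which one greedy deletion sequence and the pigeonhole principle replace an iterated use of the hypergraph Ramsey theorem.
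\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. Every graph of order at least two has a repeated degree, but no degree need occur three times; see Caro and West~\cite{CW} for a study of such repetitions. Deleting vertices changes the picture. By a theorem of Caro, Shapira and Yuster~\cite{CSY}, a number of deletions depending only on $k$ is enough to produce $k$ equal degrees in any sufficiently large graph.

More deletions are needed if the repeated degree has to be the largest one. Fix $k\ge2$, and call a set $W\subseteq V(G)$ \emph{good} if $G[W]$ has at least $k$ vertices of maximum degree. Cliques and independent sets of order $k$ are good, so a graph $G$ of order $n\ge R(k,k)$ has a good set. For such a graph, put
\[
f_k(G)=\min\{n-|W| : W\text{ is good}\},
\]
and note that $f_k(G)\le n-k$. Caro and Yuster~\cite{CY} introduced this parameter, conjectured that $f_k(G)=O_k(\sqrt n)$, and proved this for $k\le3$. Their conjecture was later strengthened as follows.

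\begin{conjecture}[Caro, Lauri and Zarb~\cite{CLZ}]\label{conj}
For each fixed $k\ge2$, we have $f_k(G)=O_k(\sqrt{\Delta(G)})$.
\end{conjecture}

The same paper gives the linear bound $f_k(G)\le(k-1)\Delta(G)$, the sharp bound for $k=2$, and unions of stars showing that the square root cannot be improved. Forests and graphs of large girth were studied by F\"urst et al.~\cite{FGHJR}. Gir\~ao and Popielarz~\cite{GP} showed that $O_k(\sqrt{\Delta(G)})$ deletions produce $k$ equal degrees within $O_k(1)$ of the maximum. Conjecture~\ref{conj} was finally proved by Liu and Zeng, and the purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Liu and Zeng~\cite{LZ}]\label{thm:main}
Let $k\ge2$ be an integer. There is a constant $A_k$ such that $f_k(G)\le A_k\sqrt{\Delta(G)}$ whenever $G$ is a graph of order at least $R(k,k)$.
\end{theorem}

We keep the framework of~\cite{LZ}: choose a set $S$ of prescribed size spanning as few edges as possible, and try to add $k$ outside vertices to a slightly smaller subset of $S$. The main difficulty is the case in which many outside vertices have the same number of neighbors in $S$. In~\cite{LZ} this case is handled by a process that alternates two operations and invokes the hypergraph Ramsey theorem in every round. The new point here is that the vertices to be deleted from $S$ can be chosen in advance, greedily and without looking at the outside vertices. A single pigeonhole step then leads to the same kind of exchange that ends the argument in~\cite{LZ}; see Lemma~\ref{lem:ties}. A direct count also replaces the geometric growth argument of~\cite[Lemma~2.13]{LZ}. The only results we quote in the proof are Ramsey's theorem for graphs and Dickson's lemma.

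\paragraph{Notation.}
For a vertex $v$ and a vertex set $W$ of a graph $G$, we write $d_W(v)$ for the number of neighbors of $v$ in $W$, and we abbreviate $\Delta(G[W])$ to $\Delta(W)$. The indicator $\mathbf 1_{uv}$ is $1$ if $u$ and $v$ are adjacent and $0$ if they are not. A set is \emph{homogeneous} if it is a clique or an independent set. Any $R(a,b)$ vertices contain a clique of order $a$ or an independent set of order $b$, and the Ramsey number $R(a,b)$ is the least integer with this property.

\section{Proof of the Main Theorem}

We begin with a classical finiteness statement.

\begin{lemma}[Dickson~\cite{Dickson}]\label{lem:dickson}
For every $d\ge1$, each antichain of $\mathbb Z_{\ge0}^d$ in the coordinatewise order is finite.
\end{lemma}

The next lemma makes nearly equal degrees equal. It is essentially~\cite[Lemma~2.3]{LZ}, where it is deduced from a result of~\cite{CSY}. We prove it directly, using a finiteness argument found in Alon and Berman~\cite{AB} and in Gir\~ao and Popielarz~\cite{GP}.

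\begin{lemma}\label{lem:balance}
For each $k\ge2$ there is a positive integer $c=c(k)$ with the following property. Let $X$ and $S$ be disjoint vertex sets of a graph with $|X|=k$, and let $a,b\ge0$ be integers such that $a\le d_S(x)\le a+b$ for all $x\in X$. Then $d_{S\setminus U}$ is constant on $X$ for some $U\subseteq S$ with $|U|\le cb$.
\end{lemma}

\begin{proof}
Identify $X$ with $\{1,\dots,k\}$. Call a vertex set $M$ disjoint from $X$ \emph{balanced} if $d_M$ is constant on $X$, and call a minimal nonempty balanced set an \emph{atom}. Whether $M$ is balanced depends only on its \emph{type}, the vector that records, for each $Y\subseteq X$, how many vertices of $M$ have neighborhood exactly $Y$ in $X$. By minimality, the types of atoms, taken over all graphs, form an antichain in $\mathbb Z_{\ge0}^{2^k}$. By Lemma~\ref{lem:dickson}, all atoms have size at most some $c=c(k)$.

Add new vertices $z_1,\dots,z_b$, joining $z_j$ to $x\in X$ when $d_S(x)<a+j$. Each $x\in X$ gains $a+b-d_S(x)$ neighbors, so $S\cup\{z_1,\dots,z_b\}$ is balanced. Since removing an atom from a balanced set leaves a balanced set, this set has a partition into atoms. Let $U$ consist of the vertices of $S$ that share a part with some $z_j$. Then $|U|\le cb$, and $S\setminus U$ is balanced because it is the union of the other parts.
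\end{proof}

From now on, fix $k\ge2$ and a graph $G$ of order $n\ge R(k,k)$. We will use the following observation twice.

\begin{lemma}\label{lem:gap}
Let $X$ be a homogeneous $k$-set disjoint from a nonempty set $W$. If $d_W$ is constant on $X$, with value at least $\Delta(W)+k$, then $W\cup X$ is good.
\end{lemma}

\begin{proof}
In $G[W\cup X]$, the vertices of $X$ have a common degree of at least $\Delta(W)+k$, and all other degrees are at most $\Delta(W)+k$.
\end{proof}

Call a nonempty set $S\subseteq V(G)$ \emph{sparsest} if no set of the same size spans fewer edges. As in~\cite{LZ}, exchanging one vertex shows that a sparsest set satisfies
\begin{equation}\label{eq:swap}
d_S(u)+\mathbf 1_{uv}\le d_S(v)\qquad\text{for all }u\in S\text{ and }v\notin S.
\end{equation}
In particular, $d_S(v)\ge\Delta(S)$ for all $v\notin S$. Put
\[
\ell=3k^2\qquad\text{and}\qquad N=2^{\ell}R(k,2k).
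\]
The following lemma is the heart of the proof. It takes the place of Lemma~2.5 and Corollary~2.11 of~\cite{LZ}. Its clique case is taken from there, and the decrease of the maximum degree under greedy deletion is the idea behind the linear bound in~\cite{CLZ}.

\begin{lemma}\label{lem:ties}
Let $S$ be a sparsest set. If $N$ vertices outside $S$ have the same number $y$ of neighbors in $S$, then $f_k(G)\le n-|S|+\ell$.
\end{lemma}

\begin{proof}
Suppose not. Then no set of size at least $|S|-\ell$ is good; in particular, $|S|-\ell>k$. Put $S_0=S$. For $0\le i<\ell$, let $u_i$ be a vertex of maximum degree in $G[S_i]$, and put $S_{i+1}=S_i\setminus\{u_i\}$. For $0\le i\le\ell-k$ we have $\Delta(S_{i+k})<\Delta(S_i)$, since otherwise $u_i,\dots,u_{i+k-1}$ would all have degree $\Delta(S_i)$ in $G[S_i]$, and $S_i$ would be good. Hence
\begin{equation}\label{eq:drop}
\Delta(S_\ell)\le\Delta(S)-3k\le y-3k.
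\end{equation}
Among the $N$ given vertices, some $R(k,2k)$ have the same neighbors in $\{u_0,\dots,u_{\ell-1}\}$. These contain a clique $X$ of order $k$ or an independent set $T$ of order $2k$.

In the first case, the vertices of $X$ have degree $y+k-1$ in $G[S\cup X]$. By~\eqref{eq:swap}, a vertex of $S$ has degree at most $(y-1)+k$ in this graph if it has a neighbor in $X$, and at most $y$ if it has none. So $S\cup X$ is good, a contradiction.

In the second case, $d_{S_i}$ takes a constant value $y_i$ on $T$ for each $i$. Adding $k$ vertices of $T$ to $S_i$ does not give a good set, so Lemma~\ref{lem:gap} yields
\begin{equation}\label{eq:close}
y_i<\Delta(S_i)+k\qquad\text{for }0\le i\le\ell.
\end{equation}
By \eqref{eq:drop} and \eqref{eq:close}, we have $y_\ell<y-2k$. Thus at least $2k$ of the vertices $u_i$ are adjacent to all of $T$; let $B$ consist of the first $2k$ of them. If $u_i\in B$ is preceded by exactly $j$ members of $B$, then $y_i=y-j$, and \eqref{eq:close} gives
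\[
d_{S_i}(u_i)=\Delta(S_i)>y-j-k.
\]
Delete the vertices of $B$ from $S$ in order. All of $S_i$ is still present when $u_i$ is deleted, so the number of edges lost is greater than
\[
\sum_{j=0}^{2k-1}(y-j-k)=2k(y-2k)+k.
\]
Now add $T$. This creates exactly $2k(y-2k)$ edges, because $T$ is independent and each of its vertices has $y-2k$ neighbors in $S\setminus B$. Hence $(S\setminus B)\cup T$ has the same size as $S$ and spans fewer edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Delta(G)=0$, then $V(G)$ is good, so assume that $\Delta(G)\ge1$. Let $c$ be given by Lemma~\ref{lem:balance}, and put
\[
q=\bigl\lceil\sqrt{\Delta(G)}\,\bigr\rceil\qquad\text{and}\qquad t=N(cq+k)+qR(k,k).
\]
We show that $f_k(G)\le t+\ell+cq$. Since $1\le q\le2\sqrt{\Delta(G)}$, this proves the theorem with $A_k=2\bigl(N(c+k)+R(k,k)+\ell+c\bigr)$.

We may assume that $n>t$. Let $S$ be a sparsest set of size $n-t$. By Lemma~\ref{lem:ties}, we may also assume that $d_S$ takes each value fewer than $N$ times outside $S$. All these values are at least $\Delta(S)$ by~\eqref{eq:swap}, so at least $t-N(cq+k)=qR(k,k)$ vertices $v\notin S$ satisfy
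\[
\Delta(S)+cq+k\le d_S(v)\le q^2.
\]
Split $\{1,\dots,q^2\}$ into $q$ intervals of $q$ integers each. Some $R(k,k)$ of these vertices have $d_S(v)$ in the same interval, and they contain a homogeneous $k$-set $X$. Lemma~\ref{lem:balance} gives $U\subseteq S$ with $|U|\le cq$ such that $d_{S\setminus U}$ is constant on $X$. The constant value is at least $\Delta(S)+k$, so $S\setminus U$ is nonempty and Lemma~\ref{lem:gap} shows that $(S\setminus U)\cup X$ is good. Therefore $f_k(G)\le t+cq$.
\end{proof}

\begin{remark}
One can take $A_k=2^{O(k^2)}$ by using Steinitz's lemma in place of Dickson's, as in~\cite{AB,CSY}. In the form proved in~\cite{GS}, it says that vectors of norm at most $1$ in a $d$-dimensional normed space, with sum zero, can be ordered so that all partial sums have norm at most $d$. Write $X=\{x_1,\dots,x_k\}$, and apply this in the maximum norm to the vectors $(\mathbf 1_{ux_i}-\mathbf 1_{ux_k})_{1\le i<k}$, where $u$ ranges over an atom $M$. By the minimality of $M$, the $|M|$ nonempty partial sums are distinct points of $\{-(k-1),\dots,k-1\}^{k-1}$. So $c=(2k-1)^{k-1}$ is admissible in Lemma~\ref{lem:balance}, and the bound follows from $R(k,k)\le R(k,2k)\le2^{3k}$.
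\end{remark}

\section*{Declaration on the Use of Generative AI}
The argument and the text of this note were produced by an AI system.

\end{document}
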